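\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Zero modes in non-degenerate magnetic fields]
{Zero modes of the Dirac operator in non-degenerate magnetic fields
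and Shigekawa's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shigekawa's conjecture asserts that the Dirac operator on $\R^{2n}$ has
infinitely many zero modes if the smallest eigenvalue $\lambda$ of the
magnetic field satisfies $|x|^2\lambda\to\infty$. We disprove it for every
$n\geqslant2$, and show that no lower bound on $\lambda$ forces even one
zero mode. We prove it when the almost complex structure $J$ of the field
satisfies $\limsup|\nabla J|^2/\lambda<8$. The constant $8$ cannot be
replaced by any positive power of $|x|$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

In \cite{AC79}, Aharonov and Casher computed the number of zero modes of the
Dirac operator on the plane in terms of the magnetic flux. A planar field of
constant sign and infinite flux has infinitely many zero modes. Shigekawa
\cite{Sh91} proved this for regular fields which do not decay too fast, and
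Rozenblum and Shirokov \cite{RS06} proved it in general. We study the
corresponding problem in higher dimensions.

Let $A$ be a smooth real $1$-form on $\R^{2n}$, let $B=dA$, and let $D_A$ be
the Dirac operator with magnetic potential $A$. Its square is the Pauli
operator, and the elements of its $L^2$-kernel are the zero modes. The matrix
of $B(x)$ has eigenvalues $\pm i\lambda_1(x),\dots,\pm i\lambda_n(x)$ with
$\lambda_j\geqslant0$. We put $\lambda=\lambda_B=\min_j\lambda_j$. The
following statement goes back to Shigekawa \cite{Sh91}; see also
\cite{Og97}.\footnote{The formulation is quoted from memory, as we did not
have the text of \cite{Sh91,Og97} at hand. Our negative answer does not depend
on its exact form, since Theorem \ref{main}(ii) allows any lower bound on
$\lambda$.}

\begin{conj}
If $|x|^2\lambda(x)\to\infty$ as $|x|\to\infty$, then
$\dim\Ker D_A=\infty$.
\end{conj}

For $n\geqslant2$, the positive results that we know require more structure.
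Shigekawa \cite{Sh91} treated positive fields
$B=i\partial\overline\partial\varphi$, as well as growing fields under
conditions on their derivatives, and Ogurisu \cite{Og97} treated a further
special class. Fields of type $(1,1)$ with quadratic or faster decay were
studied in \cite{Og93,Pe08}, and small fields have no zero modes
\cite{CFK20}. On a compact symplectic manifold, the spin$^c$ Dirac operator
with curvature $pB$ has a spectral gap and a large kernel as $p\to\infty$
\cite{BU96,Br99,MM02,MM06}. There the parameter $p$ makes the derivatives of
the field negligible. The conjecture asks whether the size of the field alone
is enough.

The main result of this paper is Theorem \ref{main}, which shows that the
conjecture is false for every $n\geqslant2$. There are counterexamples in which
$B$ is real analytic and tends to zero with all its derivatives, and others in
which $\lambda$ grows as fast as we please. More generally, every magnetic
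Dirac operator is a norm resolvent limit of operators with arbitrarily large
$\lambda$ and the same essential spectrum (Theorem \ref{approx}). The examples
come from a symplectic form whose primitive is periodic, with mean zero, in one
of the coordinates.

We also prove a corrected form of the conjecture. Let $J$ be the orthogonal
factor in the polar decomposition of $B$. By Theorem \ref{positive}, there are
infinitely many zero modes as soon as
\[
|x|^2\Big(\lambda-\frac18|\nabla J|^2\Big)\longrightarrow\infty .
\]
Nothing is assumed about the derivatives or the ratios of the $\lambda_j$,
about higher derivatives of $J$, or about its integrability. The
counterexamples show that the term $\frac18|\nabla J|^2$ has the right order
of magnitude, up to an arbitrarily small power of $|x|$ (Remark \ref{sharp}).

Section \ref{s1} contains the positive result and Section \ref{s2} the
counterexamples. The two proofs are independent.

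\section{Fields of slowly varying direction}\label{s1}

We fix notation in Section \ref{s1.1}. Section \ref{s1.2} gives a lower bound
for $D_A$ on one half of the spinors. Section \ref{s1.3} gives an upper bound,
valid for all fields, for the lowest energy on a ball. We compare the two
bounds in Section \ref{s1.4}.

\subsection{The magnetic Dirac operator}\label{s1.1}

Let $S\simeq\C^{2^n}$ be the Hermitian spinor module of $\R^{2n}$. For a real
covector $v$, the Clifford action $c(v)$ is skew-adjoint and
$c(v)^2=-|v|^2$. We extend $c$ complex linearly and write $c_j=c(dx_j)$. An
oriented orthonormal basis $e^1,\dots,e^{2n}$ defines commuting self-adjoint
involutions
\begin{equation}\label{chir}
\epsilon_j=i\,c(e^{2j-1})c(e^{2j}),\qquad
\gamma=\epsilon_1\cdots\epsilon_n .
\end{equation}
The involution $\gamma$ depends only on the orientation and anticommutes with
every $c(v)$. We denote its eigenspaces by $S^\pm$. Set
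\[
\nabla^A_j=\partial_j-iA_j,\qquad D_A=\sum_jc_j\nabla^A_j,\qquad
B_{jk}=\partial_jA_k-\partial_kA_j .
\]
We identify $B$ with the matrix $(B_{jk})$. Since
$[\nabla^A_j,\nabla^A_k]=-iB_{jk}$, the Lichnerowicz formula reads
\begin{equation}\label{Lich}
D_A^2=(\nabla^A)^*\nabla^A+\mathbf c(B),\qquad
\mathbf c(B)=-i\sum_{j<k}B_{jk}\,c_jc_k .
\end{equation}

Throughout, $\rho=(1+|x|^2)^{1/2}$, and $\norm{\cdot}$ is the $L^2$-norm or
the corresponding operator norm. By Chernoff's theorem \cite{Ch73}, a symmetric
first order differential operator on $\R^{2n}$ with smooth coefficients, whose
leading coefficients are $O(\rho)$, is essentially self-adjoint on
$C_c^\infty$. This applies in particular to $D_A$. We use the same letter for
such an operator and its closure.

In the rest of Section \ref{s1}, except in Lemma \ref{VW}, we assume that $B$
is non-degenerate on $\Omega=\{|x|>r_0\}$ for some $r_0$. As $\Omega$ is
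connected, we may orient $\R^{2n}$ so that $B^n>0$ on $\Omega$. On $\Omega$ we
define
\begin{equation}\label{defW}
J=B(-B^2)^{-1/2},\qquad \tau=\sum_j\lambda_j,\qquad
W=2\lambda-\frac14|\nabla J|^2 .
\end{equation}
Here $|\nabla J|^2=\sum_{j,k,l}(\partial_lJ_{jk})^2$, and $|\nabla B|^2$ is
defined in the same way. The matrix $J$ is smooth and skew-symmetric,
$J^2=-1$, and $\tau=\frac12\sum_{j,k}J_{jk}B_{jk}$.

\subsection{A lower bound on negative spinors}\label{s1.2}

Lower bounds for the magnetic Laplacian in terms of the field and the
variation of its direction go back to \cite{AHS78}. For the bound by $\tau$ on
compact symplectic manifolds, see \cite{GU88}. The point of the next lemma is
that its error term contains only first derivatives of $J$.

\begin{lem}\label{scalar}
For $u\in C_c^\infty(\Omega,\C)$,
\[
\norm{\nabla^Au}^2\geqslant\int\Big(\tau-\frac14|\nabla J|^2\Big)|u|^2 .
\]
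\end{lem}

\begin{proof}
We sum over repeated indices. Put
\[
T_j=\nabla^A_ju+iJ_{jk}\nabla^A_ku,\qquad Y_j=\partial_lJ_{lj},\qquad
q=\partial_kJ_{lj}\,\partial_lJ_{kj}\leqslant|\nabla J|^2 .
\]
Then
$\frac12|T|^2=|\nabla^Au|^2+iJ_{jk}\overline{\nabla^A_ju}\,\nabla^A_ku$.
We integrate the last term by parts, use
$J_{jk}\nabla^A_j\nabla^A_k=-i\tau$, and take real parts. This gives
\begin{equation}\label{e1}
\frac12\norm T^2=\norm{\nabla^Au}^2-\int\tau|u|^2
+\int Y_j\im(\bar u\nabla^A_ju).
\end{equation}
Since
$\im(\bar uT_j)=\im(\bar u\nabla^A_ju)+\frac12J_{jk}\partial_k|u|^2$,
\begin{equation}\label{e2}
\int Y_j\im(\bar u\nabla^A_ju)
=\int Y_j\im(\bar uT_j)+\frac12\int\partial_k(Y_jJ_{jk})\,|u|^2 .
\end{equation}
From $J^2=-1$ we get $Y_jJ_{jk}=-J_{lj}\partial_lJ_{jk}$. Taking the divergence
of each side yields the two expressions
\[
\partial_k(Y_jJ_{jk})=J_{jk}\partial_kY_j-|Y|^2,\qquad
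\partial_k(Y_jJ_{jk})=q-J_{jl}\partial_lY_j .
\]
The second derivatives of $J$ cancel in their sum, so
$\partial_k(Y_jJ_{jk})=\frac12(q-|Y|^2)$. By \eqref{e1} and \eqref{e2},
\begin{equation}\label{e3}
\norm{\nabla^Au}^2-\int\Big(\tau-\frac q4\Big)|u|^2
=\int\Big(\frac12|T|^2-Y_j\im(\bar uT_j)+\frac14|Y|^2|u|^2\Big).
\end{equation}
Finally $JT=-iT$, so $T_jT_j=0$. Hence the real and imaginary parts of the
vector $\bar uT$ both have length $|u||T|/\sqrt2$. The integrand on the right
of \eqref{e3} is therefore at least
$\big(|T|/\sqrt2-|Y||u|/2\big)^2\geqslant0$.
\end{proof}

We pass from functions to spinors by the Lichnerowicz formula, as in
\cite[Theorem 2.5]{MM02} and \cite[Theorem 1.1]{MM06}.

\begin{prop}\label{gap}
For $\psi\in C_c^\infty(\Omega,S^-)$,
\begin{equation}\label{egap}
\norm{D_A\psi}^2\geqslant\int W|\psi|^2 .
\end{equation}
\end{prop}

\begin{proof}
At a point of $\Omega$, write $B=\sum_j\lambda_j\,e^{2j-1}\wedge e^{2j}$ in an
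oriented orthonormal basis. Then $\mathbf c(B)=-\sum_j\lambda_j\epsilon_j$. By
\eqref{chir}, on each joint eigenvector of the $\epsilon_j$ in $S^-$ at least
one of them equals $-1$. Thus $\mathbf c(B)\geqslant2\lambda-\tau$ on $S^-$. Now
use \eqref{Lich} and apply Lemma \ref{scalar} to the components of $\psi$ in a
constant orthonormal basis.
\end{proof}

\subsection{An upper bound independent of the field}\label{s1.3}

Vafa and Witten \cite{VW84} bounded the first eigenvalue of a twisted Dirac
operator on a closed manifold, independently of the connection, by twisting
with an auxiliary bundle. We need such a bound for spinors supported in a
ball. To localize it we compare two bundles which agree outside a smaller
ball, as in the relative index theory of Gromov and Lawson \cite{GL83}.

\begin{lem}\label{VW}
There is a constant $C_n$ with the following property. For every smooth real
$1$-form $A$ on $\R^{2n}$ and every open ball of radius $r$, there is a smooth
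spinor $\psi\neq0$, compactly supported in this ball, such that
$\norm{D_A\psi}\leqslant C_nr^{-1}\norm\psi$.
\end{lem}

\begin{proof}
By translation and scaling it suffices to treat the unit ball. Suppose that
$M>0$ and
\begin{equation}\label{e4}
\norm{D_A\psi}\geqslant M\norm\psi\quad
\text{for all }\psi\in C_c^\infty(\{|x|<1\},S).
\end{equation}
We must bound $M$ in terms of $n$. In this proof, $C$ denotes constants which
depend only on $n$.

Cut off $A$ outside the unit ball and regard it as a $1$-form on the torus
$\mathbb T=\R^{2n}/(4\Z)^{2n}$. The Bott bundle on the $2n$-sphere has non-zero
top Chern character. Pull it back by a map of degree one which is constant
outside $\{|x|<1/4\}$. We obtain a smooth field $p_1$ of orthogonal projections
of some $\C^N$, equal to a constant projection $p_0$ outside $\{|x|<1/4\}$,
with $\int_{\mathbb T}\ch(\Ran p_1)\neq0$. This choice depends only on $n$.

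Let $D=D_A\otimes1$ act on $H=L^2(\mathbb T,S\otimes\C^N)$. For $\nu=0,1$, let
$P_\nu=p_\nu Dp_\nu$ be the twisted Dirac operator on $p_\nu H$, and let
$\ind P_\nu$ be its index with respect to the grading $\gamma$. By the
Atiyah--Singer theorem, $\ind P_\nu=\pm\int_{\mathbb T}\ch(\Ran p_\nu)$. Hence
\begin{equation}\label{e5}
\ind P_0=0,\qquad\ind P_1\neq0 .
\end{equation}
The operators $R_\nu=(P_\nu-i)^{-1}p_\nu$ on $H$ are compact. We estimate
$\norm{R_1-R_0}$ from above and from below.

Fix real functions $\chi,\chi'\in C_c^\infty(\{|x|<1\})$ with $\chi=1$ near
$\{|x|\leqslant1/4\}$ and $\chi'=1$ on the support of $\chi$. If $u=R_\nu f$ or
$u=R_\nu^*f$, then $\norm u\leqslant\norm f$,
$\norm{P_\nu u}\leqslant\norm f$ and $Du=P_\nu u+[D,p_\nu]u$. So
$\norm{D(\chi'u)}\leqslant C\norm f$. By density \eqref{e4} applies to
$\chi'u$, and we obtain
\begin{equation}\label{e6}
\norm{\chi'R_\nu}+\norm{R_\nu\chi'}\leqslant C/M .
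\end{equation}
Since $p_1=p_0$ near the support of $1-\chi$,
\[
(P_1-i)(1-\chi)R_0=p_1(1-\chi)-c(d\chi)R_0 .
\]
Applying $R_1$ gives $R_1-R_0=R_1\chi-\chi R_0+R_1c(d\chi)R_0$. Together with
\eqref{e6}, this shows that
\begin{equation}\label{e7}
\norm{R_1-R_0}\leqslant C/M .
\end{equation}

For the lower bound we use the index of a pair of projections
(cf.\ \cite{ASS94}). The operator $V_\nu=1+2iR_\nu$ equals
$(P_\nu+i)(P_\nu-i)^{-1}$ on $p_\nu H$ and the identity on the orthogonal
complement. It is unitary, it satisfies $\gamma V_\nu\gamma=V_\nu^*$, and
$\Ker(V_\nu+1)=\Ker P_\nu$. Thus
\[
\Gamma=\frac12(1+\gamma),\qquad
\Pi_\nu=\frac12(1+\gamma V_\nu)=\Gamma+i\gamma R_\nu
\]
are orthogonal projections whose differences are compact. So
$\Gamma\colon\Ran\Pi_\nu\to\Ran\Gamma$ is Fredholm. Its kernel is the part of
$\Ker P_\nu$ on which $\gamma=-1$, and its cokernel is the part on which
$\gamma=1$. Its index is therefore $-\ind P_\nu$.

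Assume that $\norm{\Pi_1-\Pi_0}=\norm{R_1-R_0}<1$. Then
$\Pi_0\colon\Ran\Pi_1\to\Ran\Pi_0$ is an isomorphism. On $\Ran\Pi_1$, the
operator $\Gamma\Pi_0-\Gamma=\Gamma(\Pi_0-\Pi_1)$ is compact. Hence
$\ind P_0=\ind P_1$, contrary to \eqref{e5}. So $\norm{R_1-R_0}\geqslant1$, and
\eqref{e7} gives $M\leqslant C$.
\end{proof}

\subsection{Existence of infinitely many zero modes}\label{s1.4}

Put $b_n=16\,C_n^2$.

\begin{thm}\label{positive}
Let $n\geqslant1$. Assume that $B$ is non-degenerate outside a ball and that
\begin{equation}\label{hyp}
\liminf_{|x|\to\infty}\,|x|^2\Big(2\lambda-\frac14|\nabla J|^2\Big)>b_n .
\end{equation}
Then $\Ker D_A\cap L^2(S^+)$ is infinite dimensional and
$\Ker D_A\cap L^2(S^-)$ is finite dimensional. Moreover $D_A^2$ has no
essential spectrum in the interval $]0,\liminf_{|x|\to\infty}W[$\,.
\end{thm}

\begin{proof}
Let $\varrho$ be one of the two functions $1$ and $\rho$. Consider the
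symmetric elliptic operator
\[
Q(\psi^++\psi^-)=\varrho\,D_A\psi^++D_A(\varrho\,\psi^-),\qquad
\psi^\pm\in C_c^\infty(\R^{2n},S^\pm).
\]
It is essentially self-adjoint and anticommutes with $\gamma$. Let
$0\leqslant b<\liminf\varrho^2W$. We claim that the spectral projection
$\one_{[0,b]}(Q^2)$ has finite rank on $L^2(S^-)$.

If not, there is an orthonormal sequence $v_m\in L^2(S^-)$ with
$\norm{Qv_m}^2\leqslant b$. By ellipticity and Rellich's lemma, $v_m\to0$ in
$L^2_{\rm loc}$. Choose $b'>b$ and $r_1\geqslant r_0$ with
$\varrho^2W\geqslant b'$ on $\{|x|>r_1\}$. Let $\eta$ be a smooth function with
values in $[0,1]$, supported in this set and equal to $1$ near infinity. By
\eqref{egap} and approximation in the graph norm of $Q$,
\[
\sqrt{b'}\,\norm{\eta v_m}\leqslant\norm{Q(\eta v_m)}
\leqslant\sqrt b+\norm{\varrho\,c(d\eta)v_m}.
\]
Letting $m\to\infty$ we find $b'\leqslant b$. This proves the claim.

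The operator $Q$ is injective on the range of $\one_{]0,b]}(Q^2)$ and exchanges
its two graded parts. Consequently
\begin{equation}\label{e8}
\operatorname{rank}\one_{]0,b]}(Q^2)<\infty,\qquad
\dim\big(\Ker Q\cap L^2(S^-)\big)<\infty .
\end{equation}
For $\varrho=1$ this gives the statement on the essential spectrum.

From now on $\varrho=\rho$ and $b=b_n$, which is allowed by \eqref{hyp}. The map
$\psi\mapsto\psi/\rho$ embeds $\Ker D_A\cap L^2(S^-)$ in
$\Ker Q\cap L^2(S^-)$, so the former space is finite dimensional.

Choose points $x_m$ with $|x_m|=4^m$, $m\geqslant1$. The balls
$\{|x-x_m|<|x_m|/2\}$ are disjoint, and $\rho\leqslant2|x_m|$ on the $m$-th one.
By Lemma \ref{VW}, this ball supports a spinor $\psi_m\neq0$ with
\begin{equation}\label{e9}
(2|x_m|)^2\norm{D_A\psi_m}^2\leqslant b_n\norm{\psi_m}^2 .
\end{equation}
Both sides of \eqref{e9} are sums over the two graded components, so we may
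assume that $\psi_m$ takes values in $S^+$ or in $S^-$. For large $m$ the second
case is excluded by \eqref{egap} and \eqref{hyp}. Hence
$\norm{Q\psi}^2\leqslant b_n\norm\psi^2$ on the infinite dimensional span of
these $\psi_m$. It follows that $\one_{[0,b_n]}(Q^2)$ has infinite rank. By
\eqref{e8}, the space $\Ker Q\cap L^2(S^+)=\Ker D_A\cap L^2(S^+)$ is infinite
dimensional.
\end{proof}

\begin{cor}\label{cor}
Assume that $|x|^2\lambda\to\infty$ and that
\begin{equation}\label{hyp2}
\limsup_{|x|\to\infty}\frac{|\nabla J|^2}{\lambda}<8
\qquad\text{or}\qquad
\limsup_{|x|\to\infty}\frac{|\nabla B|^2}{\lambda^3}<8 .
\end{equation}
Then $\dim\Ker D_A=\infty$. If also $\lambda\to\infty$, the essential spectrum
of $D_A$ is $\{0\}$.
\end{cor}

\begin{proof}
Under the first condition, $W\geqslant\varepsilon\lambda$ near infinity for some
$\varepsilon>0$, and Theorem \ref{positive} applies. To see that the second
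condition implies the first, write $B=JP$ with
$P=(-B^2)^{1/2}\geqslant\lambda$. The matrix $\Theta=J^t\partial_lJ$ is
skew-symmetric and
\[
\Theta P+P\Theta=J^t\partial_lB-(J^t\partial_lB)^t .
\]
Taking Hilbert--Schmidt norms in an eigenbasis of $P$, we get
\begin{equation}\label{polar}
|\nabla J|\leqslant\lambda^{-1}|\nabla B| .
\end{equation}
This completes the proof.
\end{proof}

\section{Non-degenerate fields without zero modes}\label{s2}

We state the results in Section \ref{s2.1}. In Section \ref{s2.2} we construct
a model symplectic form. In Section \ref{s2.3} we pull it back by a map which
makes it large and rapidly oscillating. Section \ref{s2.4} shows that the Dirac
operator barely feels the resulting field, and Section \ref{s2.5} completes the
proofs.

\subsection{Main results}\label{s2.1}

Throughout this section, $n\geqslant2$.

\begin{thm}\label{main}
There are smooth real $1$-forms $A$ on $\R^{2n}$ such that $\Ker D_A=\{0\}$,
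$\Spec D_A=\R$,
\begin{equation}\label{hardy}
\norm{D_A\psi}\geqslant\frac{n-1}2\,\big\lVert|x|^{-1}\psi\big\rVert
\quad\text{for all }\psi\in C_c^\infty(\R^{2n},S),
\end{equation}
and $B=dA$ has either of the following properties.

{\rm(i)} For a prescribed $\delta\in\,]0,1]$, the field $B$ is real analytic
and
\begin{equation}\label{tame}
\lambda_B\geqslant\rho^{-2+\delta},\qquad
|\nabla^jB|\leqslant C_j\,\rho^{-2-j+(9+7j)\delta}\quad(j\geqslant0).
\end{equation}

{\rm(ii)} For a prescribed continuous function
$\Lambda\colon\R^{2n}\to\,]0,\infty[$\,, we have $\lambda_B\geqslant\Lambda$
everywhere.

In particular, the conjecture is false for every $n\geqslant2$.
\end{thm}

\begin{thm}\label{approx}
Let $A_0$ be a smooth real $1$-form on $\R^{2n}$, let $\Lambda$ be a positive
continuous function, and let $\varepsilon>0$. There is a smooth real $1$-form
$A$ with $\lambda_{dA}\geqslant\Lambda$ such that
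$(D_A-i)^{-1}-(D_{A_0}-i)^{-1}$ is compact and has norm at most $\varepsilon$.
In particular, $D_A$ and $D_{A_0}$ have the same essential spectrum.
\end{thm}

\begin{rem}\label{sharp}
By \eqref{polar} and \eqref{tame}, the fields of Theorem \ref{main}(i) satisfy
\[
\frac{|\nabla J|^2}{\lambda}\leqslant\frac{|\nabla B|^2}{\lambda^3}
\leqslant C\rho^{29\delta}.
\]
So Corollary \ref{cor} becomes false if the quotients in \eqref{hyp2} are only
required to be at most $|x|^\eta$ near infinity, however small $\eta>0$ is. We
do not know whether it suffices that they be bounded. We also leave open the
conjecture restricted to indefinite fields of type $(1,1)$ on $\C^n$.
\end{rem}

\subsection{A symplectic form with an oscillating primitive}\label{s2.2}

We use coordinates $(\theta,\xi)\in\R\times\R^{2n-1}$ and write
$\xi=(w_1,\dots,w_{n-1},s)\in\C^{n-1}\times\R$. Define real functions by
\[
q_0=\theta,\qquad q_j+ip_j=e^{-ij\theta}w_j\quad(1\leqslant j\leqslant n-1),
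\qquad p_n=s .
\]
They form a global coordinate system. Hence
\begin{equation}\label{omega}
\omega=\sum_{j=1}^ndp_j\wedge dq_{j-1}
\end{equation}
is symplectic. The shift of the index in \eqref{omega} pairs coordinates which
rotate at different speeds. The coordinate vector fields
$\partial_{p_1},\dots,\partial_{p_n}$ and
$\partial_{q_1},\dots,\partial_{q_{n-1}}$ are Euclidean unit vectors tangent to
the factor $\R^{2n-1}$. The remaining one is
\begin{equation}\label{q0}
\partial_{q_0}=(1,L\xi),\qquad
L\xi=\big(iw_1,2iw_2,\dots,(n-1)iw_{n-1},0\big).
\end{equation}
Note that $L$ is a skew-symmetric endomorphism of $\R^{2n-1}$.

\begin{lem}\label{primitive}
The form $\omega$ has a real primitive which is a finite sum
\begin{equation}\label{alpha}
\alpha=\sum_{k\in\Z\setminus\{0\}}e^{ik\theta}\alpha_k ,
\end{equation}
where the $\alpha_k$ are complex $1$-forms on $\R^{2n-1}$ whose coefficients
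are affine functions of $\xi$.
\end{lem}

\begin{proof}
Start from the primitive $\beta=\sum_jp_j\,dq_{j-1}$, written in the
coordinates $(\theta,\xi)$. Its coefficients are trigonometric polynomials in
$\theta$. For $j<n$, the $j$-th term contains only the frequencies
$\pm j\pm(j-1)$. The last term contains only the frequencies $\pm(n-1)$. Since
$n\geqslant2$, none of these is zero. Thus
\[
\beta=\sum_{k\neq0}e^{ik\theta}(\beta_k+f_k\,d\theta),
\]
where $\beta_k$ is a $1$-form on $\R^{2n-1}$ with linear coefficients and $f_k$
is a polynomial in $\xi$ of degree at most two. Subtracting the differential of
the real function $\sum_ke^{ik\theta}f_k/(ik)$ gives \eqref{alpha}, with
$\alpha_k=\beta_k-df_k/(ik)$.
\end{proof}

For example, when $n=2$ we get
$\alpha=-\re\big(e^{-i\theta}(dw_1+w_1\,ds)\big)$.

\subsection{Construction of the field}\label{s2.3}

Fix $\delta\in\,]0,1]$. We call a smooth function
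$F\colon[0,\infty[\,\to[1,\infty[$ \emph{admissible} if
\begin{equation}\label{adm}
\delta F\leqslant F'\leqslant F^2,\qquad|F''|\leqslant3F^3 .
\end{equation}
For instance, $F(t)=F_0e^{\delta t}$ is admissible for every $F_0\geqslant1$.

\begin{lem}\label{large}
Every locally bounded function on $[0,\infty[$ is dominated by an admissible
function.
\end{lem}

\begin{proof}
The given function is at most $1/\mu$ for some continuous non-increasing $\mu$
with values in $]0,1]$. Choose a smooth function $\eta$ with
$0<\eta(t)\leqslant\frac14e^{-t}\mu(t)$, and set
\[
g(t)=\int_t^\infty(t'-t)\,\eta(t')\,dt',\qquad h(t)=e^{-t}g(t).
\]
Each of $g$, $-g'$, $g''$ lies in $]0,\mu/4]$. Therefore $0<h\leqslant\mu$,
$h\leqslant-h'\leqslant1$ and $|h''|\leqslant1$. Then $F=1/h$ satisfies
\eqref{adm}.
\end{proof}

Let $F$ be admissible. From now on we also write $F$ for the function
$F(\log\rho)$ on $\R^{2n}$, and we put $\kappa=(F'/F)(\log\rho)\geqslant\delta$.
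Until the end of Section \ref{s2.4}, constants $C$ depend only on $n$ and
$\delta$, and \emph{not on $F$}. Write $x=(z,y)\in\R\times\R^{2n-1}$ and define
\begin{equation}\label{G}
G(x)=(\theta(x),\xi(x))=\Big(\frac{F^7}\rho\,z,\ \frac F\rho\,y\Big),\qquad
a=G^*\alpha .
\end{equation}
The factor $F$ makes the field strong, and the factor $F^7$ makes it oscillate.

\begin{prop}\label{strong}
The form $da=G^*\omega$ is symplectic, and
$\lambda_{da}\geqslant C^{-1}F\rho^{-2}$.
\end{prop}

\begin{proof}
We have $dG=M(1+u\,x^t)$, where
\[
M=\rho^{-1}\diag(F^7,F,\dots,F),\qquad
u=\rho^{-2}\big((7\kappa-1)z,\ (\kappa-1)y\big).
\]
Moreover
\[
1+x\cdot u=\rho^{-2}\big(1+7\kappa z^2+\kappa|y|^2\big),\qquad
|u||x|\leqslant\rho^{-2}(7\kappa+1)|x|^2 .
\]
So $1+ux^t$ is invertible, and its inverse $1-ux^t/(1+x\cdot u)$ has norm at
most $8+\delta^{-1}$. It follows that
\begin{equation}\label{e10}
|dG^{-1}v|\leqslant C\rho F^{-1}|v|\qquad(v\in\R^{2n}).
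\end{equation}
Since $L$ is skew-symmetric, $(0,Ly)$ is orthogonal to $x$. Hence
\begin{equation}\label{e11}
dG\,(0,Ly)=M\,(0,Ly)=(0,L\xi).
\end{equation}

Let $X_j=dG^{-1}\partial_{p_j}$ and $Z_j=dG^{-1}\partial_{q_{j-1}}$ for
$1\leqslant j\leqslant n$. By \eqref{e10}, all the $X_j$, and the $Z_j$ with
$j\geqslant2$, have length at most $C\rho F^{-1}$. By \eqref{q0}, \eqref{e10}
and \eqref{e11}, $|Z_1|\leqslant C\rho$. These vectors form a symplectic basis
for $G^*\omega$. The inverse of the matrix of $G^*\omega$ is therefore
$\pm\sum_j(X_jZ_j^t-Z_jX_j^t)$. Its norm is $1/\lambda_{da}$, and it is at most
$C\rho^2F^{-1}$.
\end{proof}

\subsection{Removing the oscillation}\label{s2.4}

We now use a first order corrector, as is usual in homogenization. It exists
because \eqref{alpha} has no term with $k=0$ and $c(d\theta)$ is invertible.

\begin{prop}\label{corrector}
There is a smooth map $K\colon\R^{2n}\to\End(S)$ with $|K|\leqslant CF^{-1}$
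such that, for every smooth real $1$-form $A_0$ and every smooth spinor $\phi$,
\begin{equation}\label{ecorr}
\big|D_{A_0+a}(\phi+K\phi)-D_{A_0}\phi\big|
\leqslant CF^{-1}\big(|\nabla^{A_0}\phi|+\rho^{-1}|\phi|\big)
\end{equation}
at every point.
\end{prop}

\begin{proof}
The derivatives of order $j\geqslant1$ of $x/\rho$ and of $\log\rho$ are
$O(\rho^{-j})$. By \eqref{adm} and \eqref{G},
\[
|\nabla^j\xi|\leqslant C\rho^{-j}F^{1+j},\qquad
|\nabla^j\theta|\leqslant C\rho^{-j}F^{7+j}\qquad(j=0,1,2).
\]
We also have the lower bound
\[
|d\theta|\geqslant\partial_z\theta
=\frac{F^7}\rho\Big(1+(7\kappa-1)\frac{z^2}{\rho^2}\Big)
\geqslant\delta\,\frac{F^7}\rho .
\]
By Lemma \ref{primitive}, $a=\sum_{k\neq0}e^{ik\theta}a_k$ with
$a_k=\xi^*\alpha_k$, and
\[
|a_k|\leqslant C\rho^{-1}F^3,\qquad|\nabla a_k|\leqslant C\rho^{-2}F^4 .
\]
Set
\[
K=\sum_{k\neq0}e^{ik\theta}K_k,\qquad
K_k=-\frac{c(d\theta)\,c(a_k)}{k\,|d\theta|^2}.
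\]
The preceding estimates give
\begin{equation}\label{e12}
|K_k|\leqslant CF^{-4},\qquad
|\nabla K_k|\leqslant C\,\frac{|\nabla a_k|}{|d\theta|}
+C\,\frac{|a_k|\,|\nabla^2\theta|}{|d\theta|^2}\leqslant C\rho^{-1}F^{-2}.
\end{equation}
Since $ik\,c(d\theta)K_k=i\,c(a_k)$, we have
\[
\sum_jc_j\,\partial_jK=i\,c(a)+\sum_{j,k}e^{ik\theta}c_j\,\partial_jK_k .
\]
On the other hand $D_{A_0+a}=D_{A_0}-i\,c(a)$. The two terms
$\pm i\,c(a)\phi$ cancel, and we are left with
\[
D_{A_0+a}(\phi+K\phi)-D_{A_0}\phi
=\sum_jc_jK\,\nabla^{A_0}_j\phi
+\sum_{j,k}e^{ik\theta}c_j(\partial_jK_k)\phi-i\,c(a)K\phi .
\]
Now \eqref{ecorr} follows from \eqref{e12} and
$|a|\,|K|\leqslant C\rho^{-1}F^{-1}$.
\end{proof}

\subsection{Proof of the main results}\label{s2.5}

Fix a constant $C_*\geqslant1$, depending only on $n$ and $\delta$, for which
Propositions \ref{strong} and \ref{corrector} hold.

\begin{proof}[Proof of Theorem \ref{approx}]
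Take $\delta=1$ and $A=A_0+a$, with $F$ still to be chosen. Put
$R=(D_A-i)^{-1}$, $R_0=(D_{A_0}-i)^{-1}$ and
\[
E=(D_A-i)(1+K)-(D_{A_0}-i).
\]
By Proposition \ref{corrector}, for $\phi\in C_c^\infty(\R^{2n},S)$,
\begin{equation}\label{e13}
|E\phi|+|K\phi|\leqslant3C_*F^{-1}\big(|\nabla^{A_0}\phi|+|\phi|\big).
\end{equation}
On the dense subspace $(D_{A_0}-i)C_c^\infty$ we have $(1+K)R_0=R+RER_0$, that
is,
\begin{equation}\label{e14}
R-R_0=KR_0-R\,ER_0 .
\end{equation}

Let $\Sigma_m=\{m\leqslant|x|<m+1\}$ for $m\geqslant0$. By interior elliptic
estimates there are constants $N_m$, depending only on $A_0$ and $m$, such that
\[
\big\lVert\,|\nabla^{A_0}\phi|+|\phi|\,\big\rVert_{L^2(\Sigma_m)}
\leqslant N_m\norm{(D_{A_0}-i)\phi}.
\]
By Lemma \ref{large} we can choose $F$ so that
\begin{equation}\label{e15}
F\geqslant C_*\rho^2\big(\Lambda+|dA_0|\big)\ \text{ on }\R^{2n},\qquad
F\geqslant3C_*\,2^{m+1}N_m/\varepsilon\ \text{ on each }\Sigma_m .
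\end{equation}
Here $|dA_0|$ is the operator norm of the matrix of $dA_0$. By the first
condition and Proposition \ref{strong},
$\lambda_{dA}\geqslant\lambda_{da}-|dA_0|\geqslant\Lambda$. By the second
condition and \eqref{e13}, for $f=(D_{A_0}-i)\phi$,
\[
\big\lVert\,|ER_0f|+|KR_0f|\,\big\rVert_{L^2(\Sigma_m)}
\leqslant2^{-m-1}\varepsilon\norm f .
\]
Squaring and summing over $m$ gives
$\norm{ER_0f}^2+\norm{KR_0f}^2\leqslant\frac13\varepsilon^2\norm f^2$. So
$\norm{R-R_0}\leqslant\varepsilon$ by \eqref{e14}.

Let $\chi_m$ be the indicator function of $\{|x|<m\}$. The same estimate shows
that
\begin{equation}\label{e16}
\norm{(1-\chi_m)ER_0}+\norm{(1-\chi_m)KR_0}\longrightarrow0 .
\end{equation}
By Rellich's lemma, $\chi_mKR_0$ and $R\chi_m$ are compact. Hence \eqref{e14}
and \eqref{e16} exhibit $R-R_0$ as a norm limit of compact operators. The
essential spectra then agree by Weyl's theorem.
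\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $A_0=0$ and $A=a$, where $F$ is any admissible function with
$F\geqslant5C_*$. Then $|K|\leqslant1/5$. So every
$\psi\in C_c^\infty(\R^{2n},S)$ can be written as $\psi=\phi+K\phi$ with
$\phi\in C_c^\infty$ and $|\psi|\leqslant\frac65|\phi|$. By \eqref{Lich} and
Hardy's inequality in dimension $2n$,
\[
\norm{D_0\phi}=\norm{\nabla\phi}
\geqslant(n-1)\big\lVert|x|^{-1}\phi\big\rVert
\geqslant\norm{\rho^{-1}\phi}.
\]
Therefore \eqref{ecorr} gives
\[
\norm{D_A\psi}\geqslant\frac35\norm{\nabla\phi}
\geqslant\frac35(n-1)\big\lVert|x|^{-1}\phi\big\rVert
\geqslant\frac{n-1}2\big\lVert|x|^{-1}\psi\big\rVert ,
\]
which is \eqref{hardy}. In particular
$\norm{D_A\psi}\geqslant\frac12\norm{\rho^{-1}\psi}$. As $C_c^\infty$ is a core,
this holds on the whole domain of $D_A$, and so $\Ker D_A=\{0\}$.

We have $\norm{\nabla\phi}^2+\norm\phi^2=\norm{(D_0-i)\phi}^2$, and
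$F\to\infty$ at infinity by \eqref{adm}. Thus \eqref{e13} shows that $ER_0$ and
$KR_0$ are bounded and satisfy \eqref{e16}. As above, $R-R_0$ is compact. Since
the essential spectrum of $D_0$ is $\R$, we get $\Spec D_A=\R$.

For (ii), use Lemma \ref{large} to arrange in addition that
$F\geqslant C_*\rho^2\Lambda$, and apply Proposition \ref{strong}.

For (i), take $F=5C_*\rho^\delta$. Then $A$ is real analytic, and
$\lambda_B\geqslant\rho^{-2+\delta}$ by Proposition \ref{strong}. For all
$j\geqslant0$ we now have $\nabla^j\xi=O(\rho^{\delta-j})$ and
$\nabla^j\theta=O(\rho^{7\delta-j})$. Hence
\[
\nabla^ja_k=O(\rho^{2\delta-1-j}),\qquad
\nabla^je^{ik\theta}=O(\rho^{(7\delta-1)j}).
\]
By the Leibniz rule,
$\nabla^{j+1}A=O(\rho^{2\delta-1+(7\delta-1)(j+1)})$. This is the second
estimate in \eqref{tame}.
\end{proof}

\end{document}
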